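\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sS}{\mathscr S}
\newcommand{\sG}{\mathscr G}
\newcommand{\PK}{\mathsf P_{\K}}
\newcommand{\E}{\mathsf E}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sfi}{\mathsf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}[2]{(#1\,|\,#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The sticky particle semigroup]
{A direct approach to the one-dimensional sticky particle semigroup}
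\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pressureless Euler system, sticky particles, monotone rearrangement,
normal cone, conditional expectation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Natile and Savar\'e on the Lagrangian
description of one-dimensional sticky particles, for initial data with finite
quadratic moment and finite kinetic energy.

We project the free motion onto the cone of nondecreasing functions in
$L^2(0,1)$. One elementary property of this projection shows that the resulting
curve is sticky and obeys the semigroup law. The two differential inclusions,
the formula for the velocity at every time, the Eulerian properties and the
stability estimates are obtained along the same lines, with an explicit
constant in the estimate for the velocities. The argument needs no particle
approximation, convex envelopes, differentiability theory for projections, or
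theory of evolution inclusions.
\end{abstract}

\maketitle

\section{Introduction}

The pressureless Euler system on the line,
\begin{equation}\label{eq:Euler}
 \partial_t\rho+\partial_x(\rho v)=0,\qquad
 \partial_t(\rho v)+\partial_x(\rho v^2)=0,\qquad
 (\rho,v)|_{t=0}=(\rho_0,v_0),
\end{equation}
is the continuum version of the sticky particle system (SPS) of
\textsc{Zeldovich} \cite{Z}. In the discrete model, finitely many masses $m_i$
start from positions $x_1<\dots<x_N$ and travel with constant velocities $v_i$
until some of them meet. Particles that meet stay together, so the clusters
$J_i(t):=\{j:x_j(t)=x_i(t)\}$ increase with time. At a collision the velocities
become
\begin{equation}\label{eq:collision}
 v_i(t+)=\frac{\sum_{j\in J_i(t)}m_jv_j(t-)}{\sum_{j\in J_i(t)}m_j}.
\end{equation}
Solutions of \eqref{eq:Euler} were obtained as limits of such systems by
\textsc{E, Rykov \& Sinai} \cite{ERS} and \textsc{Brenier \& Grenier}
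\cite{BG}. Descriptions by conditional expectations were developed by
\textsc{Dermoune} \cite{D}, \textsc{Moutsinga} \cite{M} and \textsc{Hynd}
\cite{H}, under additional assumptions on the data.

\textsc{Natile \& Savar\'e} \cite{NS} extended the discrete dynamics to a
semigroup on all data $\rho_0\in\cP_2(\R)$, $v_0\in L^2_{\rho_0}(\R)$. Their
central result \cite[Theorem 2.6]{NS} gives three characterizations of the
monotone rearrangement $X(t)$ of $\rho_t$. If $\K\subset L^2(0,1)$ is the cone
of nondecreasing functions and $V_0=v_0\circ X_0$, they read
\begin{equation}\label{eq:three}
 V_0-\dot X\in\partial I_\K(X),\qquad
 X(t)=\PK(X_0+tV_0),\qquad
 X-X_0-t\dot X\in\partial I_\K(X).
\end{equation}
The projection formula goes back to \textsc{Shnirelman} \cite{Sh}. The proof in
\cite{NS} analyzes $\PK$ and $\partial I_\K$ through primitives and convex
envelopes, and verifies \eqref{eq:three} for finitely many particles. It then
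passes to the limit using the theory of \textsc{Br\'ezis} \cite{B} and an
estimate of \textsc{Savar\'e} \cite{S} for time derivatives of solutions of
evolution inequalities.

The closest earlier simplification is due to \textsc{Cavalletti, Sedjro \&
Westdickenberg} \cite{CSW}. They start from the projection formula, as we do.
Using a result of \textsc{Haraux} \cite{Ha} on derivatives of projections, they
identify the velocity at almost every time and obtain a weak solution of
\eqref{eq:Euler}. Stickiness, the semigroup law, the two inclusions and the
stability of the velocity are not part of their existence theorem.
\textsc{Brenier, Gangbo, Savar\'e \& Westdickenberg} \cite{BGSW}, who allow
interaction forces, use the growth of the normal cones $\partial I_\K(X(t))$
along a sticky evolution to deduce the projection formula from stickiness. More
recently, \textsc{Hynd \& Kim} \cite{HK} gave a Lagrangian proof of uniqueness
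for entropy solutions, and \textsc{Cao, Huang \& Tang} \cite{CHT} constructed a
sticky semigroup for nonlinear velocity laws and bounded velocities by time
discretization and compactness.

Here we deduce stickiness from the projection formula, and we prove the full
theorem of \cite{NS} directly for general data. The main observation
(Lemma \ref{le:key}) is that, for $g\in\K$,
\begin{equation}\label{eq:idea}
 \text{if $f$ is a function of $g$ and $\xi\in\partial I_\K(g)$, then
 $\PK(f+\xi)=\PK f$ is a function of $g$.}
\end{equation}
Define $V(s)$ as the conditional expectation of $V_0$ given $X(s)$. Chebyshev's
inequality for monotone functions gives $V_0-V(s)\in\partial I_\K(X(s))$, before
anything is known about $\dot X$. For $t\ge s$, the free motion $X_0+tV_0$
therefore splits as in \eqref{eq:idea}, with $g=X(s)$ and $f=X(s)+(t-s)V(s)$.
This proves stickiness and the semigroup law together. Pythagoras' theorem then
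shows that $V$ is the right derivative of $X$. Stickiness also yields a short
proof of the velocity estimate, which replaces the appeal to \cite{S}.

The results, apart from the explicit form of \eqref{eq:stabV}, belong to
\cite{NS}. Our contribution is this line of argument. The sources of its
auxiliary ingredients are listed in Remarks \ref{rem:credit} and
\ref{rem:credit2}, and all of these ingredients are proved below.

\subsection*{Plan of the paper}
Section \ref{sec:main} fixes the notation and states the results, and Section
\ref{sec:K} contains the facts about $\K$. The core of the proof is Section
\ref{sec:lag}. Section \ref{sec:stab} treats the dependence on the data, and
Section \ref{sec:euler} returns to Eulerian variables.

\section{Main results}\label{sec:main}

\subsection*{Monotone rearrangements and the phase space}
Let $\lambda$ be Lebesgue measure on $(0,1)$. We write $L^p=L^p(0,1)$, with norm
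$\|\cdot\|_p$, and $\Sc\cdot\cdot$, $\|\cdot\|$ for the scalar product and norm
of $L^2$. Let $\cP_p(\R)$ be the set of probability measures with finite $p$-th
moment. Each $\rho\in\cP_2(\R)$ is the law $(X_\rho)_\#\lambda$ of exactly one
$X_\rho\in\K$. The coupling
$\Gamma_o(\rho^1,\rho^2):=(X_{\rho^1},X_{\rho^2})_\#\lambda$ is optimal for the
Wasserstein distances \cite[Chapter 2]{V}, so that
\[
 W_p(\rho^1,\rho^2)=\|X_{\rho^1}-X_{\rho^2}\|_p .
\]
For a convex, lower semicontinuous $\psi:\R\to[0,+\infty]$, we denote by
$\mathcal C_\psi(\rho^1,\rho^2)$ the infimum of $\int\psi(x-y)\,\dd\gamma$ over
all couplings $\gamma$ of $\rho^1$ and $\rho^2$.

For $g\in\K$ let $\cH_g$ be the closed subspace of $L^2$ consisting of the
functions $y\circ g$, with $y$ Borel. The orthogonal projection $\E_g$ onto
$\cH_g$ is the conditional expectation given $g$. For $p\ge2$ the phase spaces
\begin{align*}
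 \cV_p&:=\{\mu=(\rho,\rho v):\rho\in\cP_p(\R),\ v\in L^p_\rho(\R)\},\\
 \cX_p&:=\{(X,V)\in L^p\times L^p:X\in\K,\ V\in\cH_X\}
\end{align*}
are identified through $X=X_\rho$, $V=v\circ X_\rho$. We set
$U_p(\mu^1,\mu^2):=\|V^1-V^2\|_p$ and endow $\cV_p$ with the distance
$(W_p^p+U_p^p)^{1/p}$, so that the identification is an isometry.

\subsection*{The semigroup and its stability}
Let $\hat\cV$ be the set of data for which $\rho$ has finite support. The
discrete SPS, with right-continuous velocities, defines a semigroup $\sS_t$ on
$\hat\cV$. A map of $\cV_p$ into itself is called \emph{strongly-weakly
continuous} if, along each convergent sequence, the $\rho$-components of the
images converge in $W_p$, and the $\rho v$-components converge weakly as
measures, to those of the image of the limit.

\begin{theorem}[Stability]\label{thm:stab}
Let $\mu^\ell_t=(\rho^\ell_t,\rho^\ell_tv^\ell_t)=\sS_t\mu^\ell_0$ with
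$\mu_0^\ell\in\hat\cV$, $\ell=1,2$. For every $t\ge0$, $p\ge1$ and $\psi$ as
above,
\begin{subequations}\label{eq:stab}
\begin{align}
 \mathcal C_\psi(\rho^1_t,\rho^2_t)&\le
 \int\psi\big(x+tv^1_0(x)-y-tv^2_0(y)\big)\,\dd\Gamma_o(\rho^1_0,\rho^2_0)(x,y),
 \label{eq:stabC}\\
 W_p(\rho^1_t,\rho^2_t)&\le W_p(\rho^1_0,\rho^2_0)+t\,U_p(\mu^1_0,\mu^2_0),
 \label{eq:stabW}\\
 \int_0^tU_2^2(\mu^1_r,\mu^2_r)\,\dd r&\le
 3\Big(\|v^1_0\|_{L^2_{\rho^1_0}}+\|v^2_0\|_{L^2_{\rho^2_0}}\Big)
 \Big(W_2(\rho^1_0,\rho^2_0)+t\,U_2(\mu^1_0,\mu^2_0)\Big).
 \label{eq:stabV}
\end{align}
\end{subequations}
\end{theorem}

This contains \cite[Theorem 2.2]{NS}, where the constant in the last estimate is
unspecified and the first factor also involves the moments of $\rho^\ell_0$.

\begin{theorem}[The semigroup in $\cV_p$]\label{thm:semi}
Let $p\ge2$.
\begin{enumerate}[\upshape(a)]
\item $\hat\cV$ is dense in $\cV_p$, and each $\sS_t$ has a unique
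strongly-weakly continuous extension to $\cV_p$. The extensions form a
semigroup, are right-continuous in $t$, and satisfy \eqref{eq:stab}.
\end{enumerate}
Let $\mu_0\in\cV_p$ and $\mu_t=(\rho_t,\rho_tv_t)=\sS_t\mu_0$. The kinetic energy
$t\mapsto\int v_t^2\,\dd\rho_t$ is nonincreasing. Let $\cT$ be its at most
countable jump set.
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{1}
\item $(\rho,v)$ solves \eqref{eq:Euler} in distributions. For every $t>0$ the
Oleinik condition $v_t(x_2)-v_t(x_1)\le(x_2-x_1)/t$ holds for $\rho_t$-a.e.\
$x_1\le x_2$.
\item If $\psi:\R\to\R$ is convex and $\psi(v_0)\in L^1_{\rho_0}$, then
$t\mapsto\int\psi(v_t)\,\dd\rho_t$ is nonincreasing. Its jump set is contained in
$\cT$, and equals $\cT$ if $\psi$ is strictly convex.
\item $t\mapsto\rho_t$ is $W_p$-Lipschitz and $t\mapsto\rho_tv_t$ is weakly
continuous. In $\cV_p$, the curve $t\mapsto\mu_t$ is right-continuous everywhere
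and continuous outside $\cT$.
\item If $\mu^n_0\to\mu_0$ in $\cV_p$, then $\sS_t\mu_0^n\to\mu_t$ in the
strong-weak sense for every $t$, and in $\cV_p$ for every $t\notin\cT$.
\item For $0\le s<t$ there is a $\rho_s$-essentially unique nondecreasing map
$\sfx_s^t\in L^2_{\rho_s}$ with $(\sfx_s^t)_\#\rho_s=\rho_t$. If $\sfi$ is the
identity, $(\sfx_s^{s+h}-\sfi)/h\to v_s$ in $L^2_{\rho_s}$ as $h\downarrow0$. If
$\rho_y^{s\to t}$ is the disintegration of $\rho_s$ with respect to $\sfx_s^t$,
then
\begin{equation}\label{eq:disint}
 v_t(y)=\int v_s\,\dd\rho_y^{s\to t}
 =\frac1{t-s}\Big(y-\int x\,\dd\rho_y^{s\to t}(x)\Big)
 \quad\text{for $\rho_t$-a.e.\ }y.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.3]{NS}, with two small corrections to the arXiv version.
In (c), equality of the jump sets cannot hold for all convex $\psi$, since an
affine $\psi$ gives a constant function. In \eqref{eq:disint}, the last integrand
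is $x$ rather than $\sfx_s^t(x)$.

\subsection*{The Lagrangian characterizations}
Let $\PK$ be the $L^2$-projection onto $\K$. For $g\in\K$, the subdifferential of
the indicator function of $\K$ is the normal cone
\[
 N(g):=\partial I_\K(g)=\{\xi\in L^2:\Sc\xi{Z-g}\le0\ \text{ for all }Z\in\K\}.
\]
A \emph{strong solution} of a differential inclusion is a locally absolutely
continuous curve in $\K$ that satisfies it for a.e.\ $t>0$. The main theorem is
\cite[Theorem 2.6]{NS}.

\begin{theorem}[Lagrangian evolution]\label{thm:main}
Let $\mu_0\in\cV_2$ correspond to $(X_0,V_0)\in\cX_2$, and let
$(\rho_t,\rho_tv_t)=\sS_t\mu_0$. Each of the following conditions holds for the
curve $X(t)=X_{\rho_t}$ and for no other curve in $\K$.
\begin{enumerate}[\bf I.]
\item $X$ is a strong solution of
\begin{equation}\label{LI}\tag{L.I}
 V_0-\dot X(t)\in N(X(t)),\qquad X(0)=X_0.
\end{equation}
\item For every $t\ge0$,
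\begin{equation}\label{LII}\tag{L.II}
 X(t)=\PK(X_0+tV_0).
\end{equation}
\item $X$ is a strong solution of
\begin{equation}\label{LIII}\tag{L.III}
 X(t)-X_0-t\dot X(t)\in N(X(t)),\qquad
 \lim_{t\downarrow0}\frac{X(t)-X_0}{t}=V_0\ \text{ in }L^2.
\end{equation}
\end{enumerate}
This curve is Lipschitz in $L^2$ and has a right derivative $V(t)$ at every
$t\ge0$. For $0\le s\le t$,
\begin{gather}
 V(t)=\E_{X(t)}V_0=v_t\circ X(t),\label{La}\tag{L.a}\\
 \cH_{X(t)}\subset\cH_{X(s)},\label{Lb}\tag{L.b}\\
 X(t)=\PK\big(X(s)+(t-s)V(s)\big),\qquad V(t)=\E_{X(t)}V(s).
 \label{Lc}\tag{L.c}
\end{gather}
\end{theorem}

\subsection*{The link with the Wasserstein gradient flow}
Put $\phi^\sigma:=-\frac12W_2^2(\cdot,\sigma)$. By \cite{AGS}, there is a
semigroup $\sG^\sigma_\tau$ on $\cP_2(\R)$ whose trajectories are the unique
locally Lipschitz solutions of
\[
 \frac12\frac{\dd}{\dd\tau}W_2^2(\hat\rho_\tau,\eta)
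 -\frac12W_2^2(\hat\rho_\tau,\eta)
 \le\phi^\sigma(\eta)-\phi^\sigma(\hat\rho_\tau)
 \quad\text{a.e., for all }\eta\in\cP_2(\R),
\]
and $\sG^\sigma_\tau$ is $e^\tau$-Lipschitz. This fact is used only in the next
corollary, which recovers \cite[Theorems 2.4 and 2.5]{NS}.

\begin{corollary}\label{cor:GF}
Let $(\rho_0,\rho_0v_0)\in\cV_2$. A Lipschitz curve $\rho_t$ in $\cP_2(\R)$ is the
first component of $\sS_t(\rho_0,\rho_0v_0)$ if and only if
\begin{gather}
 \frac t2\frac{\dd}{\dd t}W_2^2(\rho_t,\eta)-\frac12W_2^2(\rho_t,\eta)
 \le\phi^{\rho_0}(\eta)-\phi^{\rho_0}(\rho_t)
 \quad\text{a.e., for all }\eta\in\cP_2(\R),\label{eq:EVI}\\
 \int|x+tv_0(x)-y|^2\,\dd\Gamma_o(\rho_0,\rho_t)(x,y)=o(t^2)
 \quad\text{as }t\downarrow0.\label{eq:EVI0}
\end{gather}
In this case $\rho_t=\sG^{\rho_0}_{\log(t/\eps)}\rho_\eps$ for $0<\eps\le t$.
With $\tilde\rho_\eps:=(\sfi+\eps v_0)_\#\rho_0$, one also has
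$\rho_t=\lim_{\eps\downarrow0}\sG^{\rho_0}_{\log(t/\eps)}\tilde\rho_\eps$ for
$t>0$. If $\sfi+\eps_0v_0$ is $\rho_0$-essentially nondecreasing, then
$\tilde\rho_\eps=\rho_\eps$ for $\eps\le\eps_0$.
\end{corollary}

\section{Averages and normal cones of $\K$}\label{sec:K}

As for any closed convex set in a Hilbert space, $\PK$ is $1$-Lipschitz, each
$N(g)$ is a convex cone, and
\begin{gather}
 g=\PK f\iff g\in\K\ \text{ and }\ f-g\in N(g),\label{eq:VI}\\
 \Sc{\xi^1-\xi^2}{g^1-g^2}\ge0\qquad\text{whenever }\xi^\ell\in N(g^\ell).
 \label{eq:mono}
\end{gather}

A \emph{plateau} of $g\in\K$ is a maximal open interval on which $g$ is constant.
There are at most countably many. The nondecreasing function
$m_g(x):=\frac12(\lambda\{g<x\}+\lambda\{g\le x\})$ has the property that
$m_g\circ g$ sends each plateau to its midpoint and fixes almost every other
point. Hence
\begin{equation}\label{eq:factor}
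 Y=(Y\circ m_g)\circ g\quad\text{a.e., if $Y$ is constant on each plateau of $g$.}
\end{equation}
So $\cH_g$ consists exactly of the $L^2$ functions that are constant on the
plateaus. The projection $\E_g$ replaces a function by its mean on each plateau
and leaves it unchanged elsewhere. In particular
\begin{equation}\label{eq:EK}
 \E_g\K\subset\K,
\end{equation}
because the mean of a monotone function on an interval lies between its limits
at the endpoints.

\begin{lemma}[The normal cone]\label{le:normal}
Let $g,Y\in\K$.
\begin{enumerate}[\upshape(i)]
\item $\xi\in N(g)$ if and only if $\E_g\xi=0$ and $\Sc\xi Z\le0$ for all
$Z\in\K$.
\item If $Y\in\cH_g$, then $N(g)\subset N(Y)$.
\item $\E_gY-Y\in N(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi\in N(g)$. Testing with $g+Z\in\K$ gives $\Sc\xi Z\le0$. If $\zeta$ is
bounded and $1$-Lipschitz, both $g\pm\zeta\circ g$ lie in $\K$, so
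$\Sc\xi{\zeta\circ g}=0$. These functions span a dense subspace of $\cH_g$, hence
$\E_g\xi=0$. The converse holds because $g\in\cH_g$.

(ii) follows from (i), since $\cH_Y\subset\cH_g$.

(iii) We have $\E_g(\E_gY-Y)=0$. For $Z\in\K$, summing over the plateaus $A$ of
$g$,
\[
 \Sc{Y-\E_gY}Z=\sum_A\frac1{2\lambda(A)}\int_A\!\int_A
 \big(Y(w)-Y(w')\big)\big(Z(w)-Z(w')\big)\,\dd w\,\dd w'\ge0.
\]
Now apply (i).
\end{proof}

\begin{lemma}[The projection does not split plateaus]\label{le:key}
If $g\in\K$, $f\in\cH_g$ and $\xi\in N(g)$, then
\[
 \PK(f+\xi)=\PK f\in\cH_g.
\]
\end{lemma}

\begin{proof}
Let $Y=\PK f$. By \eqref{eq:EK}, $\E_gY\in\K$, and
$\|f-\E_gY\|=\|\E_g(f-Y)\|\le\|f-Y\|$. The nearest point is unique, so
$Y=\E_gY\in\cH_g$. Then $\xi\in N(Y)$ by Lemma \ref{le:normal}(ii). Since also
$f-Y\in N(Y)$, we get $f+\xi-Y\in N(Y)$, which means $Y=\PK(f+\xi)$.
\end{proof}

\begin{lemma}[Continuity of averages]\label{le:cont}
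Let $p\ge2$, let $g_n\to g$ in $\K$, and let $f\in\cH_g\cap L^p$. Then
$\E_{g_n}f\to f$ in $L^p$.
\end{lemma}

\begin{proof}
Let $\zeta$ be bounded and continuous. Since $\E_{g_n}$ contracts $L^p$ and fixes
$\zeta\circ g_n$,
\[
 \|f-\E_{g_n}f\|_p\le2\|f-\zeta\circ g_n\|_p\longrightarrow2\|f-\zeta\circ g\|_p.
\]
The limit can be made arbitrarily small, because such $\zeta$ are dense in
$L^p(g_\#\lambda)$.
\end{proof}

The last lemma is needed only for costs other than the quadratic one.

\begin{lemma}[Contraction]\label{le:contr}
If $f,h\in L^2$ and $\psi:\R\to[0,+\infty]$ is convex and lower semicontinuous,
then
\[
 \int_0^1\psi(\PK f-\PK h)\,\dd w\le\int_0^1\psi(f-h)\,\dd w.
\]
In particular, $\|\PK f-\PK h\|_p\le\|f-h\|_p$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Unless $\psi\equiv+\infty$, it is the increasing limit of the convex functions
$\psi_n(r)=\inf_s\{\psi(s)+\frac n2|r-s|^2\}$, whose derivatives are
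$n$-Lipschitz. By monotone convergence and scaling, we may assume that $\psi'$ is
$1$-Lipschitz. Put $g=\PK f$, $k=\PK h$ and $\eta=\psi'(g-k)\in L^2$. The
functions $a-\psi'(a-b)$ and $b+\psi'(a-b)$ are nondecreasing in both $a$ and
$b$, so $g-\eta$ and $k+\eta$ belong to $\K$. Then \eqref{eq:VI} gives
$\Sc{f-g}\eta\ge0\ge\Sc{h-k}\eta$. By convexity,
\[
 \int_0^1\big(\psi(f-h)-\psi(g-k)\big)\,\dd w\ge\Sc\eta{(f-g)-(h-k)}\ge0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:credit}
Lemmas \ref{le:normal} and \ref{le:contr} are known. See \cite[Section 3]{NS},
where the proofs use primitives, and \cite{BGSW} for Lemma \ref{le:normal}(ii).
The variations $g\pm\zeta\circ g$ come from \cite{CSW}. The identity in the proof
of Lemma \ref{le:normal}(iii) is Chebyshev's, and it is used on plateaus in the
same way in \cite{HK}. For $p=2$, Lemma \ref{le:cont} and its proof appear in
\cite{CHT}. The test functions in Lemma \ref{le:contr} are the usual ones for
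completely accretive operators \cite{BC}.
\end{remark}

\section{The Lagrangian evolution for general data}\label{sec:lag}

Fix $(X_0,V_0)\in\cX_2$ and \emph{define}
\begin{equation}\label{eq:def}
 X(t):=\PK(X_0+tV_0),\qquad \E_t:=\E_{X(t)},\qquad V(t):=\E_tV_0,\qquad
 e(t):=\|V(t)\|^2.
\end{equation}
Then $X$ is Lipschitz, $X(0)=X_0$, and $V(0)=V_0$ because $V_0\in\cH_{X_0}$.

\begin{proposition}\label{prop:lag}
The curve $V$ is right-continuous in $L^2$ and is the right derivative of $X$ at
every $t\ge0$. Properties \eqref{Lb} and \eqref{Lc} hold, and $X$ is the only
strong solution of \eqref{LI} and the only strong solution of \eqref{LIII}.
\end{proposition}

\begin{proof}
\emph{Step 1: the two inclusions.} By \eqref{eq:VI},
\begin{equation}\label{eq:a}
 X_0+tV_0-X(t)\in N(X(t)).
\end{equation}
Applying $\E_t$ and using Lemma \ref{le:normal}(i), we find
\begin{equation}\label{eq:ole}
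 X(t)-tV(t)=\E_tX_0.
\end{equation}
Therefore, by Lemma \ref{le:normal}(iii),
\begin{equation}\label{eq:b}
 X(t)-X_0-tV(t)=\E_tX_0-X_0\in N(X(t)).
\end{equation}
Adding \eqref{eq:a} and \eqref{eq:b} and dividing by $t>0$ gives
\begin{equation}\label{eq:c}
 V_0-V(t)\in N(X(t)),
\end{equation}
which is trivially true for $t=0$ as well.

\smallskip
\emph{Step 2: stickiness and the semigroup law.} For $0\le s\le t$ write
\[
 X_0+tV_0=\underbrace{X(s)+(t-s)V(s)}_{f}
 +\underbrace{\big(X_0+sV_0-X(s)\big)+(t-s)\big(V_0-V(s)\big)}_{\xi}.
\]
Here $f\in\cH_{X(s)}$, and $\xi\in N(X(s))$ by \eqref{eq:a} and \eqref{eq:c}.
Lemma \ref{le:key} yields $X(t)=\PK f\in\cH_{X(s)}$. This proves \eqref{Lb} and
the first identity in \eqref{Lc}. The second follows from $\E_t\E_s=\E_t$. By
Pythagoras' theorem,
\begin{equation}\label{eq:pyth}
 \|V(s)-V(t)\|^2=e(s)-e(t)\qquad(0\le s\le t).
\end{equation}

\smallskip
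\emph{Step 3: the derivative.} Lemma \ref{le:cont} gives
$V(t)=\E_tV(s)\to V(s)$ as $t\downarrow s$. So $V$ and $e$ are right-continuous.
For $s<t$ let $D:=(X(t)-X(s))/(t-s)$. By \eqref{eq:VI}, the first identity in
\eqref{Lc} says that $V(s)-D\in N(X(t))$. Applying $\E_t$, and testing with
$X(s)\in\K$, we get respectively
\begin{equation}\label{eq:D}
 \E_tD=V(t),\qquad \Sc{V(s)-D}D\ge0.
\end{equation}
Hence $e(s)\ge\|V(s)-D\|^2+\|D\|^2\ge\|V(s)-D\|^2+e(t)$, that is,
\begin{equation}\label{eq:quot}
 \Big\|\frac{X(t)-X(s)}{t-s}-V(s)\Big\|^2\le e(s)-e(t).
\end{equation}
Letting $t\downarrow s$ shows that $V(s)$ is the right derivative of $X$ at $s$.
As a Lipschitz curve in a Hilbert space, $X$ is differentiable a.e.\ and is the
integral of its derivative, so $X(t)=X_0+\int_0^tV(r)\,\dd r$. Now \eqref{eq:c}
and \eqref{eq:b} show that $X$ solves \eqref{LI} and \eqref{LIII}.

\smallskip
\emph{Step 4: uniqueness.} Let $u(t)$ be the squared $L^2$-distance between two
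strong solutions. For \eqref{LI}, inequality \eqref{eq:mono} gives $u'\le0$, and
$u(0)=0$. For \eqref{LIII} it gives $tu'\le2u$, so $u(t)/t^2$ is nonincreasing,
and this ratio tends to $0$ as $t\downarrow0$. In both cases $u\equiv0$.
\end{proof}

The discrete system is a special case of this evolution.

\begin{proposition}\label{prop:discrete}
If $(X_0,V_0)$ corresponds to $\mu_0\in\hat\cV$, then $(X(t),V(t))$ corresponds
to the solution $\sS_t\mu_0$ of the discrete SPS.
\end{proposition}

\begin{proof}
The plateaus of $X_0$ are consecutive intervals $A_1,\dots,A_N$ of lengths
$m_1,\dots,m_N$. By \eqref{Lb}, $X(t)$ and $V(t)$ take constant values $x_i(t)$
and $v_i(t)$ on $A_i$. The $x_i$ are ordered and Lipschitz, with right
derivatives $v_i$. The clusters $J_i(t)$ increase with $t$ by \eqref{Lb}. By
continuity of the $x_i$, they stay unchanged for a short time after any given
$t$. So there are finitely many times $0=t_0<\dots<t_H=+\infty$ such that the
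clusters are constant on each $[t_k,t_{k+1})$. On such an interval $\E_t$, and
hence $V(t)$, is constant. The identity $V(t_k)=\E_{t_k}V(t_{k-1})$ is the
collision rule \eqref{eq:collision}. These rules define the discrete SPS and
determine it from one collision to the next.
\end{proof}

\section{Stability of Lagrangian solutions}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $(X^\ell,V^\ell)$, $\ell=1,2$, be given by \eqref{eq:def} for data in
$\cX_2$. Denote differences by a bar, as in $\bar X=X^1-X^2$. For $t\ge0$,
$p\ge1$ and $\psi$ as in Lemma \ref{le:contr},
\begin{gather}
 \int_0^1\psi(\bar X(t))\,\dd w\le\int_0^1\psi(\bar X_0+t\bar V_0)\,\dd w,
 \qquad\|\bar X(t)\|_p\le\|\bar X_0\|_p+t\|\bar V_0\|_p,\label{eq:LX}\\
 \int_0^t\|\bar V(r)\|^2\,\dd r\le
 3\big(\|V^1_0\|+\|V^2_0\|\big)\big(\|\bar X_0\|+t\|\bar V_0\|\big).\label{eq:LV}
\end{gather}
\end{proposition}

\begin{proof}
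Lemma \ref{le:contr} gives \eqref{eq:LX}. To prove \eqref{eq:LV}, put
$M:=\|V^1_0\|+\|V^2_0\|$ and $\delta:=\|\bar X_0\|+t\|\bar V_0\|$. Fix $h>0$ and
define $R^\ell$ by
\[
 X^\ell(r+h)=X^\ell(r)+h\big(V^\ell(r)+R^\ell(r)\big).
\]
By \eqref{eq:quot},
\[
 \int_0^t\|R^\ell\|^2\,\dd r\le\int_0^t\big(e^\ell(r)-e^\ell(r+h)\big)\,\dd r
 \le\int_0^he^\ell(r)\,\dd r\le h\|V_0^\ell\|^2,
\]
so that $\int_0^t\|\bar R\|^2\,\dd r\le hM^2$.

By \eqref{eq:c}, \eqref{Lb} and Lemma \ref{le:normal}(ii), the vector
$V^\ell_0-V^\ell(r)$ is still normal to $\K$ at the later point $X^\ell(r+h)$.
Thus \eqref{eq:mono} gives, with all functions evaluated at $r$,
\[
 0\le\Sc{\bar V_0-\bar V}{\bar X}+h\Sc{\bar V_0-\bar V}{\bar V+\bar R}.
\]
Since $2\Sc{a-b}{b+c}=\|a\|^2-\|b\|^2+\|c\|^2-\|a-b-c\|^2$, it follows that
\begin{equation}\label{eq:point}
 \|\bar V\|^2\le\frac2h\Sc{\bar V_0-\bar V}{\bar X}+\|\bar R\|^2+\|\bar V_0\|^2.
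\end{equation}
Using $2\Sc{\bar V}{\bar X}=\frac{\dd}{\dd r}\|\bar X\|^2$ and \eqref{eq:LX}, we
have
\[
 2\int_0^t\Sc{\bar V_0-\bar V}{\bar X}\,\dd r
 \le2\|\bar V_0\|\int_0^t\big(\|\bar X_0\|+r\|\bar V_0\|\big)\,\dd r
 +\|\bar X_0\|^2=\delta^2.
\]
Also $t\|\bar V_0\|^2\le M\delta$. Integrating \eqref{eq:point} therefore gives
$\int_0^t\|\bar V\|^2\,\dd r\le\delta^2/h+hM^2+M\delta$. The infimum of the
right-hand side over $h>0$ is $3M\delta$.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $p\ge2$, let $(X_0,V_0)\in\cX_p$, and let $\cT$ be the jump set of $e$. Then
$X$ is Lipschitz in $L^p$, and $V$ is right-continuous in $L^p$ and continuous
outside $\cT$. If $(X^n_0,V^n_0)\to(X_0,V_0)$ in $\cX_p$, then, in $L^p$,
$X^n(t)\to X(t)$ for all $t$ and $V^n(t)\to V(t)$ for all $t\notin\cT$.
\end{corollary}

\begin{proof}
The claims about positions follow from Lemma \ref{le:contr}. For the velocities,
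Jensen's inequality gives $|V^n(t)|^p\le\E_{X^n(t)}|V^n_0|^p$, and likewise for
$V(t)$. Conditional expectations of a uniformly integrable family are uniformly
integrable. By Vitali's theorem it is thus enough to treat $p=2$.

The continuity of $V$ outside $\cT$ follows from \eqref{eq:pyth}. For the
convergence, let $t>0$, $t\notin\cT$. By \eqref{eq:LV}, every subsequence has a
further subsequence along which $V^n\to V$ at almost every time in $(0,t+1)$.
Choose two such times $s<t<r$. By \eqref{eq:pyth} and the monotonicity of the
energies,
\[
 \|V^n(t)-V(t)\|\le\sqrt{e^n(s)-e^n(r)}+\|V^n(s)-V(s)\|+\sqrt{e(s)-e(r)}.
\]
The right-hand side tends to $2\sqrt{e(s)-e(r)}$, which is arbitrarily small for
$s$ and $r$ close to $t$.
\end{proof}

\begin{remark}\label{rem:credit2}
Identity \eqref{eq:ole} occurs in \cite{NS}, where it is derived from the
particle dynamics and from the minimal selection principle for gradient flows.
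A bound of the type \eqref{eq:quot}, by the loss of kinetic energy, is used for a
time-discrete scheme in \cite{CHT}. Estimates of the form \eqref{eq:LV} for
general evolution inequalities are due to Savar\'e \cite{S}. The proof above is
specific to sticky evolutions.
\end{remark}

\section{The sticky particle system in Eulerian coordinates}\label{sec:euler}

For $\mu_0\in\cV_p$, $p\ge2$, define $\sS_t\mu_0=(\rho_t,\rho_tv_t)$ as the
element corresponding to the pair $(X(t),V(t))\in\cX_p$ of \eqref{eq:def}:
\begin{equation}\label{eq:S}
 \rho_t=X(t)_\#\lambda,\qquad v_t\circ X(t)=V(t).
\end{equation}
By Proposition \ref{prop:discrete}, this agrees with the discrete semigroup on
$\hat\cV$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
The estimates \eqref{eq:stab} are \eqref{eq:LX} and \eqref{eq:LV} in Eulerian
notation, since $(X^1(t),X^2(t))_\#\lambda$ is a coupling of $\rho^1_t$ and
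$\rho^2_t$. They hold for all data in $\cV_2$, if infinite values are allowed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:semi}}]
\emph{(a), (d), (e).} The semigroup law is \eqref{Lc}. The kinetic energy is
$e(t)$, which is nonincreasing by \eqref{eq:pyth}. For bounded continuous
$\zeta$,
\[
 \int\zeta\,v_t\,\dd\rho_t=\Sc{\zeta\circ X(t)}{V(t)}=\Sc{\zeta\circ X(t)}{V_0}.
\]
The last expression is continuous in $t$ and in the data. Together with Corollary
\ref{cor:conv}, this proves (d), (e) and the continuity claims in (a).

Given $(X_0,V_0)\in\cX_p$, let $g_n\in\K$ be the step function obtained by
averaging $X_0$ on the dyadic intervals of length $2^{-n}$. The pairs
$(g_n,\E_{g_n}V_0)$ correspond to elements of $\hat\cV$, and they converge to
$(X_0,V_0)$ in $\cX_p$ by Lemma \ref{le:cont}. So $\hat\cV$ is dense, and the
strongly-weakly continuous extension is unique.

\emph{(b).} Let $\varphi\in C^1_c([0,\infty)\times\R)$ and $Y\in L^2$. Since
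$X(t)=X_0+\int_0^tV\,\dd r$, the chain rule and Fubini's theorem give
\[
 \Sc{\varphi(0,X_0)}Y+\int_0^\infty
 \Sc{\partial_t\varphi(t,X(t))+\partial_x\varphi(t,X(t))V(t)}Y\,\dd t=0.
\]
The first factor under the time integral lies in $\cH_{X(t)}$, so there $Y$ can
be replaced by $\E_tY$. The choices $Y=1$ and $Y=V_0$ yield the two equations in
\eqref{eq:Euler}. By \eqref{eq:ole} and \eqref{eq:EK},
$(\sfi-tv_t)\circ X(t)\in\K$. Hence $\sfi-tv_t$ is $\rho_t$-essentially
nondecreasing, which is the Oleinik condition.

\emph{(c).} The mean of $V(t)$ is constant, so after subtracting an affine
function we may assume $\psi\ge0$. Jensen's inequality gives
$\psi(V(t))\le\E_t\psi(V(s))$ for $s\le t$. Thus the integral is nonincreasing and
the family $\psi(V(t))$ is uniformly integrable. By \eqref{eq:pyth}, the left
limit $V(t-)$ exists in $L^2$ for $t>0$. It satisfies $\E_tV(t-)=V(t)$, and it
differs from $V(t)$ exactly when $t\in\cT$. By Vitali's theorem, the integral is
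right-continuous and decreases at $t$ by
\[
 \int_0^1\big(\psi(V(t-))-\psi(\E_tV(t-))\big)\,\dd w.
\]
This vanishes for $t\notin\cT$. It is positive for $t\in\cT$ if $\psi$ is strictly
convex.

\emph{(f).} By \eqref{Lb} and \eqref{eq:factor}, $X(t)=\sfx_s^t\circ X(s)$ with
the nondecreasing map $\sfx_s^t:=X(t)\circ m_{X(s)}$, defined $\rho_s$-a.e. If a
nondecreasing map $\mathsf y$ pushes $\rho_s$ to $\rho_t$, then
$\mathsf y\circ X(s)$ is an element of $\K$ with law $\rho_t$, so it equals
$X(t)$. This proves uniqueness. The limit of $(\sfx_s^{s+h}-\sfi)/h$ expresses the
right-differentiability of $X$. Finally, \eqref{Lc} and \eqref{eq:D} give
\[
 V(t)=\E_tV(s)=\frac{X(t)-\E_tX(s)}{t-s},
\]
which is \eqref{eq:disint}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We have just shown that the extension of the discrete semigroup is given by
\eqref{eq:def} and \eqref{eq:S}. Thus $X_{\rho_t}$ is the curve \eqref{LII}, and
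$v_t\circ X(t)=\E_{X(t)}V_0$. The remaining assertions are those of Proposition
\ref{prop:lag}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:GF}}]
As in \cite{NS}, put $X(t)=X_{\rho_t}$ and $Z=X_\eta$. Since
\[
 2\Sc{X-X_0}{X-Z}=\|X-Z\|^2+\|X-X_0\|^2-\|Z-X_0\|^2,
\]
inequality \eqref{eq:EVI} reads $\Sc{X-X_0-t\dot X}{Z-X}\le0$. Letting $Z$ range
over a countable dense subset of $\K$, we see that \eqref{eq:EVI} and
\eqref{eq:EVI0} together are equivalent to \eqref{LIII}. The substitution
$\tau=\log t$ gives $\rho_t=\sG^{\rho_0}_{\log(t/\eps)}\rho_\eps$. Consequently
\[
 W_2\big(\rho_t,\sG^{\rho_0}_{\log(t/\eps)}\tilde\rho_\eps\big)
 \le\frac t\eps W_2(\rho_\eps,\tilde\rho_\eps)
 \le\frac t\eps\|X(\eps)-X_0-\eps V_0\|\longrightarrow0
 \quad\text{as }\eps\downarrow0.
\]
If $X_0+\eps_0V_0\in\K$, then $X_0+\eps V_0\in\K$ for $\eps\le\eps_0$, and the
last norm is zero by \eqref{LII}.
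\end{proof}

\end{document}
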